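\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HH}{H}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\par\medskip}

\title[Equalized geometric realizations]{Smooth equalized geometric realizations\\ of arbitrary birational maps}
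\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every birational map between smooth complex projective varieties is induced by an equalized $\C^*$-action of B-type on a smooth projective variety. Up to a common multiple, we determine the normal bundles and polarizations that the sink and the source can have. We also show that the criticality of such an action cannot be bounded, even for plane Cremona transformations resolved by one smooth blowup on each side.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The simplest birational transformation, the blowup of a smooth projective variety $Y$ along a smooth subvariety $Z$, can be read from a torus action. Let $\C^*$ act on the second factor of $Y\times\P^1$, and blow up $Z\times\{0\}$. The result is a smooth projective variety whose fixed locus consists of copies of $Y$, of $Z$, and of the blowup of $Y$ along $Z$. Following a general orbit from one end to the other, one recovers the blowup map. The action is {\em equalized}, that is, free outside the fixed locus, and of {\em B-type}, that is, its two extremal fixed components are divisors.

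Morelli \cite{Mor} and W{\l}odarczyk \cite{Wlo00} turned this picture into the theory of birational cobordisms. Their work, together with that of Hu and Keel \cite{HK}, provides smooth $\C^*$-varieties inducing a given birational map. These actions have finite isotropy groups in general, so their intermediate quotients may be singular. The two proofs of the Weak Factorization Theorem get around this by modifying the cobordism piece by piece \cite{AKMW}, or by desingularizing its quotients \cite{Wlo03}. Neither is designed to produce one smooth projective variety with an equalized action.

Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} call a normal projective $\C^*$-variety inducing a map $\psi:Y_-\dashrightarrow Y_+$ a {\em geometric realization} of $\psi$. Their main theorem \cite[Theorem~4.6]{ORSW} concerns {\em bispecial} maps. These are resolved by two smooth blowups $W\to Y_\pm$ whose exceptional divisors satisfy
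\begin{equation}\label{eq:bispecial}
H_+\sim m_-H_--E_-,\qquad H_-\sim m_+H_+-E_+
\end{equation}
on $W$, for some ample divisors $H_\pm$ on $Y_\pm$ and positive integers $m_\pm$. The theorem says that a bispecial map has a unique smooth B-type equalized realization of criticality three in which $Y_\pm$ has normal bundle $(1-m_\pm)H_\pm$. Smooth equalized realizations are also known for Atiyah flips and for maps coming from rational homogeneous varieties \cite{ORSW1,ORSW2}. For wider classes of maps, subject to finite generation hypotheses, realizations that need not be smooth were constructed by Barban, Romano, Sol\'a Conde and Urbinati \cite{BRSU}, and by Barban, Occhetta and Sol\'a Conde \cite{BOS}.

This leaves the question of which birational maps have a smooth equalized realization. The geometric quotients of such a realization are smooth, so $Y_\pm$ must be smooth. We show that there is no other condition.

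\medskip
\noindent{\bf Outline.} Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:chains} we give a criterion for the cobordisms of a sequence of smooth blowups and blowdowns to glue into a projective variety. Section \ref{sec:construct} contains the main result (Theorem \ref{thm:main}):

\begin{theorem*}
Let $\psi:Y_-\dashrightarrow Y_+$ be any birational map between smooth projective varieties, and let $H_\pm$ be ample divisors on $Y_\pm$. For every integer $k\gg0$ there is a smooth B-type equalized geometric realization $X$ of $\psi$ with
\[
\cN_{Y_-|X}\simeq k(H_--\psi^*H_+),\qquad \cN_{Y_+|X}\simeq k(H_+-\psi_*H_-),
\]
in which a point of $Y_-$ is joined to $Y_+$ by an orbit if and only if $\psi$ is a local isomorphism at that point.
\end{theorem*}

For a bispecial map these normal bundles are $k$ times those of \cite{ORSW}. The proof uses the Weak Factorization Theorem. Conversely, the statement implies the existence of weak factorizations for projective varieties (Remark \ref{rem:wf}). A factorization alone is not enough: the $\C^*$-bundles at the ends of consecutive cobordisms need not match, and when they do the glued variety need not be projective. We solve both problems by inserting blowups along smooth {\em divisors}, which change the $\C^*$-bundle but not the quotient.

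In Section \ref{sec:props} we determine what can be prescribed at the sink and the source (see Theorem \ref{thm:normal} for the precise statement):

\begin{theorem*}
Let $N_\pm$ be line bundles and $M_\pm$ ample $\Q$-divisors on $Y_\pm$, and let $\delta\in\Q_{>0}$. A common multiple of $N_\pm,M_\pm$ gives the normal bundles and polarizations of $Y_\pm$ in a smooth B-type equalized realization of bandwidth $\delta$ if and only if, on the normalized graph of $\psi$, the classes
\[
M_--\delta N_--M_+\quad\mbox{and}\quad M_+-\delta N_+-M_-
\]
are $\Q$-linearly equivalent to effective divisors with the same support.
\end{theorem*}

The multiple cannot be omitted here (Example \ref{ex:multiple}). We also show that any finite sequence of birational smooth projective varieties occurs among the quotients of one smooth equalized action (Corollary \ref{cor:many}). Finally, one may hope to keep the criticality small when the map has a short factorization. This fails as soon as (\ref{eq:bispecial}) is dropped (Theorem \ref{thm:crit}):

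\begin{theorem*}
For every $r$ there is a plane Cremona transformation, resolved by the blowup of nine distinct points on each side, all of whose smooth equalized geometric realizations have criticality greater than $r$.
\end{theorem*}

We make no uniqueness claim, and we do not know whether $k=1$ is always possible in the first theorem.

\section{$\C^*$-actions and birational models}\label{sec:prelim}

We work over $\C$, and follow the conventions of \cite[Section~2]{ORSW}, where references for the facts in Section \ref{ssec:actions} may be found.

\subsection{Actions on polarized pairs}\label{ssec:actions}

Let $\C^*$ act nontrivially on a smooth projective variety $X$. The {\em sink} and the {\em source} of $x\in X$ are $\lim_{t\to0}t^{-1}x$ and $\lim_{t\to0}tx$. The fixed components $Y_-,Y_+$ containing these limits for general $x$ are the sink and the source of the action. A function $f$ has {\em degree} $j$ if $f(t^{-1}x)=t^jf(x)$.

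Let $L$ be a linearized ample $\Q$-line bundle, and let $a_0<\dots<a_r$ be its weights at the fixed points. The weights $a_0$ and $a_r$ are attained exactly at $Y_-$ and $Y_+$. The numbers $a_r-a_0$ and $r$ are the {\em bandwidth} and the {\em criticality} of $(X,L)$. The criticality of $X$ is the minimum of $r$ over all $L$.

For $\tau\in[a_0,a_r]\cap\Q$, the semistable set $X^{ss}(\tau)$ consists of the points whose sink has weight $\le\tau$ and whose source has weight $\ge\tau$. It has a projective good quotient. For $\tau\in(a_{i-1},a_i)$ this set depends only on $i$, and its quotient is geometric. We denote the set by $X_i^s$. The variety $X$ is a {\em geometric realization} of the natural birational map $X^s_1/\C^*\dashrightarrow X^s_r/\C^*$. For a B-type action this is a map $\psi:Y_-\dashrightarrow Y_+$, and we put
\[
U(X):=(X_1^s\cap\dots\cap X_r^s)/\C^*.
\]
This is the space of orbits joining $Y_-$ and $Y_+$. It is open in every geometric quotient, so it is contained in the largest open set $U_\psi$ on which $\psi$ is an isomorphism.

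\subsection{Models and divisors}\label{ssec:models}

Fix a function field $K$. A {\em model} is a normal projective variety with function field $K$. Divisors are Cartier, $\Q$-divisors are $\Q$-Cartier, and both are identified with their pullbacks to higher models. Thus equalities and inequalities between divisors on different models are read on a common resolution. They refer to actual divisors, not to linear equivalence classes.

A {\em smooth blowup} is the blowup of a smooth model along a proper smooth closed subset. The center may be empty or disconnected, and may have components of codimension one. In particular, the blowup along a smooth divisor is the identity, and its exceptional divisor is the center itself.

We will use three standard facts. The first two come from the definition of relative ampleness, and the third is the negativity lemma \cite[Lemma~3.39]{KM}. Let $f:V\to S$ be a morphism of models and let $F$ be a $\Q$-divisor on $V$, ample over $S$.
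\begin{itemize}
\item[(A1)] If $A$ is ample on $S$, then $kA+F$ is ample on $V$ for $k\gg0$.
\item[(A2)] If $V'\to V$ is a smooth blowup with exceptional divisor $E$, and $D$ is a divisor on $V$, then $F+\epsilon(D-E)$ is ample on $V'$ over $S$ for $0<\epsilon\ll1$.
\item[(A3)] If $S$ is smooth, then $f_*F-F$ is effective and $f$-exceptional. In particular $V$ carries an $f$-exceptional divisor which is ample over $S$.
\end{itemize}

Let $U$ be a nonempty open subset of a model. A {\em $U$-model} is a model containing $U$ as an open subset. A $\Q$-divisor on a $U$-model $V$ is a {\em boundary divisor} if its support is contained in $V\setminus U$. It is {\em full} if it is effective with support equal to $V\setminus U$. The inverse image of $U$ under a morphism of $U$-models is $U$, so these notions do not depend on $V$. A sufficiently small perturbation of a full divisor by a multiple of a given boundary divisor is full.

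\subsection{Weak factorization}

We will need the theorem of Abramovich, Karu, Matsuki and W{\l}odarczyk \cite{AKMW,Wlo03} in the following form, which is parts (1)--(3) of the theorem in the introduction of \cite{Wlo06}.

\begin{theorem}\label{thm:wf}
Let $W_\pm$ be smooth $U$-models such that $W_\pm\setminus U$ are simple normal crossing divisors. Then $W_-\dashrightarrow W_+$ factors into smooth blowups and their inverses, with centers disjoint from $U$, in such a way that every intermediate variety $V$ has a projective birational morphism to $W_-$ or to $W_+$, compatible with the factorization, and $V\setminus U$ is a simple normal crossing divisor.
\end{theorem}

\section{Equalized actions and chains of blowups}\label{sec:chains}

In this section we describe equalized actions by divisors on their quotients. Encoding a torus action by a concave piecewise affine function with values in divisors is the point of view of Altmann--Hausen \cite{AH} and Ilten--S\"u{\ss} \cite{IS}. For the analogous cutting and gluing of semifree Hamiltonian circle actions see \cite{GS,Gon}.

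Let $z$ be a variable of degree one. For a divisor $D$ on a model $V$ we consider the principal $\C^*$-bundle
\[
P(V,D):=\Spec_V\bigoplus_{j\in\Z}\cO_V(jD)z^j,
\]
whose function field is $K(z)$.

\subsection{The divisors associated to an action}

The next lemma is the linear variation of Duistermaat--Heckman \cite{DH} together with the wall-crossing of \cite{GS,BP,Tha}. We include the argument because we need equalities of divisors.

\begin{lemma}\label{lem:vgit}
Let $X$ be a smooth projective variety with an equalized action of B-type, and let $L$ be a linearized ample $\Q$-line bundle with weights $a_0<\dots<a_r$. Then the quotients $V_i:=X^s_i/\C^*$ are smooth. There are divisors $D_i$ on $V_i$, and $\Q$-divisors $M_i$ on the quotients $Q_i$ of $X^{ss}(a_i)$, such that:
\begin{enumerate}
\item $\cN_{Y_-|X}\simeq\cO(-D_1)$, $\cN_{Y_+|X}\simeq\cO(D_r)$, $M_0\sim_\Q L_{|Y_-}$ and $M_r\sim_\Q L_{|Y_+}$;
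\item $M_i-M_{i-1}=(a_i-a_{i-1})D_i$ for $1\le i\le r$;
\item for $0<i<r$ there are smooth blowups $V_i\leftarrow\widetilde V_i\to V_{i+1}$ with the same exceptional divisor $E_i$, and $D_i-D_{i+1}=E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a rational function $z$ of degree one, so that $\C(X)=K(z)$ with $K=\C(X)^{\C^*}$. The action on $X_i^s$ is free. Hence $V_i$ is smooth and $X_i^s=P(V_i,D_i)$ for a unique divisor $D_i$.

After passing to a multiple, we may regard $L$ as an equivariant invertible subsheaf of $K(z)$ whose twist by the character $-a_i$ descends along $q_i:X^{ss}(a_i)\to Q_i$ for every $i$. This means that $L=z^{a_i}q_i^*\cO(M_i)$ on $X^{ss}(a_i)$ for a divisor $M_i$. Comparing the two descriptions of $L$ on $X_i^s$ gives (2). By the Bia{\l}ynicki-Birula theorem \cite{BB}, $X^{ss}(a_0)$ and $X^{ss}(a_r)$ are the total spaces of the normal bundles of $Y_-$ and $Y_+$, which gives (1).

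Away from the image in $Q_i$ of the fixed locus, $X_i^s$ and $X^s_{i+1}$ coincide. Near a point of this image, Luna's slice theorem \cite{Lun} reduces (3), \'etale locally on $Q_i$, to the case of a linear action. Its coordinates have degree $0$, $1$ or $-1$. Call $y_1,\dots,y_\nu$ those of degree $1$ and $u_1,\dots,u_{\nu'}$ those of degree $-1$. Here $\nu,\nu'\ge1$, because the fixed component is neither the sink nor the source. Then $X_i^s=\{u\ne0\}$ and $X^s_{i+1}=\{y\ne0\}$. The blowups of their quotients along $\{y=0\}$ and $\{u=0\}$ both equal the product of an affine space with the total space of $\cO(-1,-1)$ on $\P^{\nu-1}\times\P^{\nu'-1}$. On a standard chart the exceptional divisor has equation $y_lu_m$, while $\cO(D_i)z$ and $\cO(D_{i+1})z$ are generated by $u_m^{-1}$ and $y_l$. So $\cO(D_{i+1}-D_i)=\cO(-E_i)$.
\end{proof}

\begin{remark}\label{rem:wf}
By (3), a smooth B-type equalized realization of $\psi$ yields a factorization of $\psi$ into smooth blowups and blowdowns of projective varieties.
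\end{remark}

\subsection{Gluing cobordisms}

We now prove a converse of Lemma \ref{lem:vgit}, in the case in which each step is a blowup or a blowdown.

\begin{definition}\label{def:chain}
A {\em chain} consists of rational numbers $a_0<\dots<a_r$, smooth models $V_1,\dots,V_r$ with divisors $D_i$, and smooth models $Q_0,\dots,Q_r$ with $\Q$-divisors $M_i$, such that $Q_0=V_1$, $Q_r=V_r$ and:
\begin{itemize}
\item[(C1)] $M_i$ is ample on $Q_i$ for $0\le i\le r$;
\item[(C2)] $M_i-M_{i-1}=(a_i-a_{i-1})D_i$ for $1\le i\le r$;
\item[(C3)] for $0<i<r$, one of $V_i,V_{i+1}$ is $Q_i$, the other is a smooth blowup of $Q_i$ with center $Z_i$ and exceptional divisor $E_i$, and $D_i-D_{i+1}=E_i$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:glue}
A chain determines a smooth B-type equalized geometric realization $X$ of $V_1\dashrightarrow V_r$, and a linearized ample $\Q$-line bundle $L$ on $X$, with the following properties.
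\begin{enumerate}
\item The fixed locus is $V_1\sqcup Z_1\sqcup\dots\sqcup Z_{r-1}\sqcup V_r$, with weights $a_0,\dots,a_r$.
\item The sink $V_1$ and the source $V_r$ have normal bundles $\cO(-D_1)$ and $\cO(D_r)$, and $L$ restricts to them as $M_0$ and $M_r$.
\item For $\tau\in(a_{i-1},a_i)$ we have $X^{ss}(\tau)=P_i:=P(V_i,D_i)$. Moreover, $P_i\cap P_{i+1}$ is the part of $P_i$ lying over $Q_i\setminus Z_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We set $P_0=P_{r+1}=\emptyset$, $Z_0=Q_0$ and $Z_r=Q_r$.

\step{Step 1: The elementary pieces.}

For $0\le i\le r$ we construct a $\C^*$-variety $B_i$ with function field $K(z)$, and an affine morphism $q_i:B_i\to Q_i$, such that:
\begin{itemize}
\item[(B1)] $B_i$ is smooth, its fixed locus is a copy of $Z_i$, and the action is free elsewhere.
\item[(B2)] The $\cO_{Q_i}$-algebra $q_{i*}\cO_{B_i}$ is generated in degrees $\pm1$. The common zero locus of its elements of negative degree has complement $P_i$, and that of its elements of positive degree has complement $P_{i+1}$.
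\item[(B3)] Locally over $Q_i$, regular functions of negative degree on $P_i$ (if $i>0$), and of positive degree on $P_{i+1}$ (if $i<r$), extend to $B_i$.
\end{itemize}
At the two ends we take the line bundles
\[
B_0:=\Spec_{Q_0}\bigoplus_{j\ge0}\cO(jD_1)z^j,\qquad B_r:=\Spec_{Q_r}\bigoplus_{j\le0}\cO(jD_r)z^j.
\]
Let $0<i<r$, and suppose that $V_i=Q_i$ and that $\pi:V_{i+1}\to Q_i$ is the blowup. Let $\cI$ be the ideal of $Z_i$, with $\cI^j:=\cO_{Q_i}$ for $j\le0$, and put
\[
B_i:=\Spec_{Q_i}\bigoplus_{j\in\Z}\cI^j\cO(jD_i)z^j.
\]
This is the deformation to the normal cone, which is the usual cobordism of a blowup (cf. \cite{Wlo00,Wlo06}), twisted by $D_i$. Over $Q_i\setminus Z_i$ it coincides with $P_i$ and with $P_{i+1}$.

Near a point of $Z_i$ we may assume that $D_i=0$, after multiplying $z$ by an element of $K$, and that $\cI$ is generated by a part $x_1,\dots,x_c$ of a system of local coordinates. With $u:=z^{-1}$ and $y_l:=x_lz$, the variety $B_i$ is defined in $Q_i\times\C^{1+c}$ by the equations $x_l=uy_l$. This gives (B1). The set $\{u\ne0\}$ is $P_i$. The set $\{y_l\ne0\}$ has coordinate algebra $\cO_{Q_i}[x_1/x_l,\dots,x_c/x_l][(x_lz)^{\pm1}]$, so $\{y\ne0\}=P(V_{i+1},D_i-E_i)=P_{i+1}$. This gives (B2). Property (B3) is clear in negative degrees, and in positive degrees it follows from $\pi_*\cO(-jE_i)=\cI^j$.

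If instead $V_{i+1}=Q_i$, we use the same construction with $z^{-1}$ and $-D_{i+1}$ in place of $z$ and $D_i$. It has the required properties because $-D_i=-D_{i+1}-E_i$.

\step{Step 2: The scheme $X$ and the line bundle $L$.}

Starting from $B_0$, we glue successively $B_i$ to $B_0\cup\dots\cup B_{i-1}$ along the open set $P_i\subset B_{i-1}$. We obtain a smooth integral scheme $X$ of finite type with a $\C^*$-action, not yet known to be separated. For $x\in X$, the indices $i$ with $x\in B_i$ form an interval $[i_0,i_1]$, and $x\in P_i$ if and only if $i_0<i\le i_1$.

Choose $m>0$ such that every $ma_i$ is an integer and every $mM_i$ is a very ample divisor. Consider on $B_i$ the invertible subsheaf $z^{ma_i}q_i^*\cO(mM_i)$ of $K(z)$. On $P_i$ the sheaf $\cO(D_i)z$ generates $\cO_{P_i}$. So by (C2) the sheaves defined on $B_{i-1}$ and $B_i$ agree on $P_i$. They glue to a linearized line bundle $\cL$ on $X$, and we set $L:=\frac1m\cL$.

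\step{Step 3: $X$ is quasi-projective and $L$ is ample.}

Fix $i$ and a nonzero $s\in\HH^0(Q_i,\cO(mM_i))$. Then $\sigma:=sz^{ma_i}$ is a section of $\cL$ on $B_i$. We claim that it is regular on $X$ and vanishes on $X\setminus B_i$.

Let $j>i$, and assume that $\sigma$ is regular on $B_{j-1}$, hence on $P_j$. If $e$ is a local generator of $\cO(mM_j)$, then $\sigma/(ez^{ma_j})$ is, locally over $Q_j$, a regular function on $P_j$ of degree $m(a_i-a_j)<0$. By (B3) and (B2), $\sigma$ is regular on $B_j$ and vanishes on $B_j\setminus P_j$. In the same way, for $j<i$ it is regular on $B_j$ and vanishes on $B_j\setminus P_{j+1}$. A point outside $B_i$ has either $i_0>i$ or $i_1<i$, and it lies in both $B_{i_0}\setminus P_{i_0}$ and $B_{i_1}\setminus P_{i_1+1}$. This proves the claim.

Therefore $\{\sigma\ne0\}=q_i^{-1}\{s\ne0\}$ is affine. As $i$ and $s$ vary, these sets cover $X$. By \cite[Th\'eor\`eme~4.5.2 and \S5.3]{EGA}, $X$ is separated and quasi-projective, and $\cL$ is ample.

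\step{Step 4: $X$ is projective.}

It suffices to show that every valuation $v$ of $K(z)$ over $\C$ has a center on $X$. For $1\le i\le r$ let $f_i\in K$ generate $\cO(D_i)$ at the center of $v_{|K}$ on $V_i$, and put $h_i:=v(f_iz)$. With $h_0:=-\infty$ and $h_{r+1}:=+\infty$, there is an index $0\le i\le r$ such that $h_i\le0\le h_{i+1}$.

Let $Q'\subset Q_i$ be an affine neighborhood of the center of $v_{|K}$. A function of degree $-1$ on $q_i^{-1}(Q')$ has the form $g(f_iz)^{-1}$, with $g$ regular at the center of $v_{|K}$ on $V_i$. Similarly, a function of degree $1$ has the form $gf_{i+1}z$ with $v(g)\ge0$. By (B2), $v$ is nonnegative on the coordinate ring of $q_i^{-1}(Q')$, so it has a center there.

\step{Step 5: The action on $X$.}

The action is equalized by (B1). No fixed point lies in any $P_i$, and those in $B_i$ have $L$-weight $a_i$, so (1) holds. Statement (2) follows from the definition of $B_0$ and $B_r$. By (B2), the sink of a point $x$ lies in $B_{i_0}$ and its source lies in $B_{i_1}$. Their weights are $a_{i_0}$ and $a_{i_1}$, which identifies $X^{ss}(\tau)$. The rest of (3) follows from the equations $x_l=uy_l$. All the quotients are models of $K$, so the associated birational map is the given one.
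\end{proof}

\begin{example}\label{ex:bispecial}
For a bispecial map take $(V_1,V_2,V_3)=(Y_-,W,Y_+)$ and
\[
D_2=H_+-H_-,\qquad D_1=D_2+E_-,\qquad D_3=D_2-E_+.
\]
By (\ref{eq:bispecial}), $D_1\sim(m_--1)H_-$ and $D_3\sim(1-m_+)H_+$ are divisors on $Y_-$ and $Y_+$. For small $\epsilon>0$, the weights $-\epsilon,0,1,1+\epsilon$ and the $\Q$-divisors $H_--\epsilon D_1$, $H_-$, $H_+$, $H_++\epsilon D_3$ complete a chain. This recovers the existence part of \cite[Theorem~4.6]{ORSW}.
\end{example}

\section{Constructing geometric realizations}\label{sec:construct}

\begin{setup}\label{set:main}
Let $\psi:Y_-\dashrightarrow Y_+$ be a birational map between smooth projective varieties. We use it to regard $Y_\pm$ as models of the same field $K$. We denote by $\Gamma$ the normalization of the graph of $\psi$, with projections $\pi_\pm:\Gamma\to Y_\pm$. For divisors $H_\pm$ on $Y_\pm$ we set $\psi^*H_+:=\pi_{-*}\pi_+^*H_+$ and $\psi_*H_-:=\pi_{+*}\pi_-^*H_-$.
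\end{setup}

\begin{definition}\label{def:adm}
Let $D_\pm$ be divisors and $M_\pm$ ample $\Q$-divisors on $Y_\pm$, and let $\delta\in\Q_{>0}$. We say that $(D_\pm,M_\pm,\delta)$ is {\em admissible} if the $\Q$-divisors
\[
\Delta_-:=M_-+\delta D_--M_+,\qquad \Delta_+:=M_+-\delta D_+-M_-
\]
on $\Gamma$ are effective and have the same support. We then write $U\subset\Gamma$ for the complement of this support.
\end{definition}

\begin{remark}\label{rem:U}
A curve contracted by $\pi_-$ is not contracted by $\pi_+$, so $\Delta_-$ has negative degree on it. Hence the support of $\Delta_-$ contains the exceptional locus of $\pi_-$, and likewise for $\Delta_+$ and $\pi_+$. Thus $Y_\pm$ are $U$-models, and $U\subset U_\psi$.
\end{remark}

\begin{theorem}\label{thm:chain}
Let $(D_\pm,M_\pm,\delta)$ be admissible. For every integer $k\gg0$ there is a chain with $V_1=Y_-$, $V_r=Y_+$, $a_r-a_0=\delta$ and
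\[
D_1=kD_-,\qquad D_r=kD_+,\qquad M_0=kM_-,\qquad M_r=kM_+,
\]
whose associated realization $X$ satisfies $U(X)=U$.
\end{theorem}

\begin{proof}
Multiplying all the $a_i$ and $M_i$ of a chain by a positive rational number gives another chain. So we may divide $M_\pm$ by $\delta$ and assume that $\delta=1$. Then $G:=D_--D_+=\Delta_-+\Delta_+$ is full.

By a {\em path} we mean a continuous piecewise affine function on $[0,1]$, with values in real combinations of divisors, which has rational break points and whose values at rational points are $\Q$-divisors. Its {\em jump} at a point is its left slope minus its right slope. A chain gives a path with values $M_i$, slopes $D_i$ and jumps $E_i$.

We first build a path $\Phi$ which has the correct jumps at the steps of a factorization, but is only relatively ample and has other jumps of uncontrolled sign. We then correct both defects by adding a large multiple of a concave ample path $\Lambda$.

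\step{Step 1: A factorization of $\psi$.}

The base ideal of $\psi$ is trivial on $U$. We principalize its product with the ideal of $Y_-\setminus U$ \cite{Hir}. This gives a composition of smooth blowups $W_-\to Y_-$, with centers disjoint from $U$, such that $W_-$ dominates $\Gamma$ and $W_-\setminus U$ is a simple normal crossing divisor. We construct $W_+\to Y_+$ in the same way. Applying Theorem \ref{thm:wf} to $W_\pm$, we obtain a factorization of $\psi$ in three parts:
\begin{equation}\label{eq:fact}
Y_-\longleftarrow W_-\dashrightarrow W_+\longrightarrow Y_+.
\end{equation}
Every model $V$ of the middle part dominates $\Gamma$, and the components of $V\setminus U$ are smooth divisors.

For a rational number $0<\eta<1/2$ put
\[
M'_-:=M_-+\eta D_-,\qquad M'_+:=M_+-\eta D_+,\qquad C:=\frac{M'_+-M'_-}{1-2\eta}.
\]
From Definition \ref{def:adm} we get
\[
D_--C=\Delta_--\tfrac{\eta}{1-2\eta}(\Delta_+-\Delta_-),\qquad
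C-D_+=\Delta_++\tfrac{\eta}{1-2\eta}(\Delta_+-\Delta_-).
\]
We fix $\eta$ so small that these two divisors are full and $M'_\pm$ are ample on $Y_\pm$.

\step{Step 2: A relatively ample path $\Phi$.}

We will choose rational {\em marks} $0=a_0<\dots<a_r=1$, and attach a model $V_i$ to each interval $[a_{i-1},a_i]$, running through (\ref{eq:fact}) in order. Each inner mark will be of one of two kinds. At a {\em wall}, $V_i\dashrightarrow V_{i+1}$ is a step of (\ref{eq:fact}), and we call $Q_i$ the base of the corresponding blowup and $E_i$ its exceptional divisor. At a {\em corner}, $V_i=V_{i+1}=:Q_i$. We put $Q_0=Y_-$ and $Q_r=Y_+$, and let $S_i$ be $Y_-$, $\Gamma$ or $Y_+$ according as $a_i\le\eta$, $\eta<a_i<1-\eta$ or $a_i\ge1-\eta$.

We claim that the marks and a path $\Phi$, affine between them, can be chosen so that:
\begin{itemize}
\item[(a)] The walls in $(0,\eta)$, $(\eta,1-\eta)$ and $(1-\eta,1)$ correspond to the three parts of (\ref{eq:fact}). The points $\eta$ and $1-\eta$ are corners, and all other corners lie between them.
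\item[(b)] $\Phi$ vanishes near $0$ and $1$. Its slope on $[a_{i-1},a_i]$ is an integral boundary divisor on $V_i$, and its jump at a wall $a_i$ is $E_i$.
\item[(c)] For every $i$, $\Phi(a_i)$ is a $\Q$-divisor on $Q_i$, ample over $S_i$.
\end{itemize}

Suppose that $W_-\to Y_-$ consists of $l$ blowups. On $[0,\eta]$ we set
\[
\Phi(s):=-\sum_{i=1}^l\max\{s-a_i,0\}E_i,\qquad 0<a_1<\dots<a_{l+1}=\eta.
\]
Condition (c) is trivial at $a_1$. By (A2) it passes from $a_i$ to $a_{i+1}$ if the gap $a_{i+1}-a_i$ is small. The values $\Phi(a_i)$ depend only on the gaps. So we choose the gaps one after another, with sum less than $\eta$, and then place the last mark at $\eta$. On $[1-\eta,1]$ we do the same for $W_+\to Y_+$, with $s$ replaced by $1-s$. This substitution preserves jumps. Note that $\Phi(\eta)$ and $\Phi(1-\eta)$ are ample over $Y_-$ and $Y_+$ respectively, hence over $\Gamma$.

On $[\eta,1-\eta]$ we concatenate four kinds of moves. For each model $V$ of the middle part, (A3) applied to $V\to Y_-$ gives a boundary divisor $F_V$ which is ample over $\Gamma$.
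\begin{itemize}
\item A {\em pause} has slope zero.
\item A {\em transfer} joins two boundary $\Q$-divisors $F,F'$ on the same model, both ample over $\Gamma$. It has slope $p(F'-F)$ and duration $1/p$, where $p$ is a large integer making this slope integral.
\item To pass from $V$ to a blowup $V'$ with exceptional divisor $E$, we transfer to $F_V$, pause, place a wall, and continue with slope $-E$ for a time $\epsilon$. By (A2), the final value $F_V-\epsilon E$ is ample over $\Gamma$ if $\epsilon$ is small.
\item To pass from $V'$ down to $V$, we transfer to $F_V-\epsilon E$, continue with slope $E$ for a time $\epsilon$, place a wall, and pause.
\end{itemize}
We begin with a pause, run through the middle part of (\ref{eq:fact}), and end with a transfer to $\Phi(1-\eta)$. All the moves can be made arbitrarily short, and the first pause absorbs the remaining time. Every junction which is not a wall is declared a corner. Then (a), (b) and (c) hold.

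\step{Step 3: A concave ample path $\Lambda$ and an integral path $\Theta$.}

Both paths are defined as $M_-+sD_-$ on $[0,\eta]$, and as $M_+-(1-s)D_+$ on $[1-\eta,1]$. These values are ample on $Y_-$ and $Y_+$, respectively.

The path $\Theta$ is only needed to reach every large $k$, rather than the sufficiently divisible ones. Let $\Xi:=(1-2\eta)(C-D_-)$, a boundary $\Q$-divisor on $\Gamma$. Choose an integer $p>0$ such that $p\,\Xi$ is Cartier and $\eta+1/p$ lies inside the first pause of $\Phi$. We declare $\eta+1/p$ a further corner, which preserves (a)--(c). For $s\in[\eta,1-\eta]$ put
\[
\Theta(s):=M'_-+(s-\eta)D_-+\min\{p(s-\eta),1\}\,\Xi.
\]
Then $\Theta$ is continuous and has integral slopes. Its jumps are boundary divisors, and they occur only at corners.

Next, let $\phi$ be a rational concave piecewise affine function on $[\eta,1-\eta]$ which vanishes at the endpoints, and whose break points are exactly the corners in the open interval. For $s\in[\eta,1-\eta]$ put
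\[
\Lambda(s):=M'_-+(s-\eta)C+\phi(s)G.
\]
The jump of $\Lambda$ is zero at the walls, and is a positive multiple of $G$ at the corners in $(\eta,1-\eta)$. At $\eta$ and $1-\eta$ it equals
\[
D_--C-\phi'(\eta)G\qquad\mbox{and}\qquad C-D_++\phi'(1-\eta)G.
\]
For $\eta<s<1-\eta$, the divisor $M'_-+(s-\eta)C$ is a combination of $M'_-$ and $M'_+$ with positive coefficients. It is ample on $\Gamma$, because $\Gamma\to Y_-\times Y_+$ is finite. There are finitely many marks. So, after multiplying $\phi$ by a small positive rational number, we have:
\begin{itemize}
\item[(d)] $\Lambda(a_i)$ is ample on $S_i$ for every $i$, and the jump of $\Lambda$ at every corner is full.
\end{itemize}

\step{Step 4: Adding the paths.}

Fix an integer $N>0$ such that the slopes of $N\Lambda$ are Cartier divisors on $\Gamma$. Write $k=k'+k''$, with $k'$ divisible by $N$ and $0\le k''<N$, and set
\[
\Psi:=k'\Lambda+k''\Theta+\Phi.
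\]
The marks and the three paths on the right do not depend on $k$. The path $\Psi$ goes from $kM_-$ to $kM_+$, with initial slope $kD_-$ and final slope $kD_+$. Its slope on $[a_{i-1},a_i]$ is an integral divisor on $V_i$, and its jump at a wall $a_i$ is $E_i$.

Since $\Theta(a_i)$ comes from $S_i$, the divisor $k''\Theta(a_i)+\Phi(a_i)$ is ample over $S_i$ by (c). As $k''$ takes finitely many values, (A1) and (d) give the following for $k\gg0$:
\begin{itemize}
\item $\Psi(a_i)$ is ample on $Q_i$ for every $i$;
\item the jump of $\Psi$ at a corner $a_i$ is $\sum_\alpha g_\alpha R_\alpha$, where $R_\alpha$ runs over the components of $Q_i\setminus U$ and every $g_\alpha$ is an integer $\ge2$.
\end{itemize}
Thus $\Psi$ satisfies all the conditions of a chain, except (C3) at the corners.

\step{Step 5: Splitting the corners.}

Consider a corner $a$, with model $V$, value $M=\Psi(a)$, left slope $D$ and jump $\sum g_\alpha R_\alpha$. By (a) and Step 1, the divisors $R_\alpha$ are smooth. If there are none, (C3) holds at $a$ with empty center. Otherwise, since $g_\alpha\ge2$, we can choose pairwise distinct rational numbers $s_{\alpha j}\in(-\epsilon,\epsilon)$, $1\le j\le g_\alpha$, such that $\sum_js_{\alpha j}=0$ for each $\alpha$. Near $a$ we replace $\Psi$ by
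\[
a+s\longmapsto M+sD-\sum_{\alpha,j}\max\{s-s_{\alpha j},0\}R_\alpha.
\]
Because the sums vanish, this agrees with the old path for $|s|\ge\epsilon$. The mark $a$ is replaced by the marks $a+s_{\alpha j}$. For small $\epsilon$ they do not reach the other marks, and the values at them are ample on $V$. The jump at $a+s_{\alpha j}$ is $R_\alpha$, which is the exceptional divisor of the blowup of $V$ along $R_\alpha$. Doing this at every corner, we obtain the required chain.

All its centers are disjoint from $U$, so $U\subset U(X)$ by Proposition \ref{prop:glue}(3). By the same statement, each exceptional divisor of the chain vanishes on $U(X)$. Their sum is the full divisor $kG$, so $U(X)\subset U$.
\end{proof}

It remains to find admissible data for an arbitrary map.

\begin{theorem}\label{thm:main}
Let $\psi$ be as in Setup \ref{set:main}, and let $H_\pm$ be ample divisors on $Y_\pm$. For every integer $k\gg0$ there is a smooth B-type equalized geometric realization $X$ of $\psi$ such that $U(X)=U_\psi$ and
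\[
\cN_{Y_-|X}\simeq k(H_--\psi^*H_+),\qquad \cN_{Y_+|X}\simeq k(H_+-\psi_*H_-).
\]
For a suitable polarization of $X$, any two consecutive geometric quotients are related by a smooth blowup or blowdown.
\end{theorem}

\begin{proof}
By (A3), the divisors $G_-:=\psi^*H_+-H_+$ and $G_+:=\psi_*H_--H_-$ on $\Gamma$ are effective, and exceptional for $\pi_-$ and $\pi_+$ respectively. Put
\begin{align*}
D_-&:=\psi^*H_+-H_-=H_+-H_-+G_-, & M_-&:=(1-2\theta)H_--\theta D_-,\\
D_+&:=H_+-\psi_*H_-=H_+-H_--G_+, & M_+&:=(1-2\theta)H_++\theta D_+,
\end{align*}
where $\theta\in(0,1/2)$ is rational and so small that $M_\pm$ are ample on $Y_\pm$. Then $M_+-M_-=H_+-H_-+\theta(G_--G_+)$. For $\delta=1$ we obtain
\[
\Delta_-=(1-\theta)G_-+\theta G_+,\qquad \Delta_+=\theta G_-+(1-\theta)G_+.
\]
So $(D_\pm,M_\pm,1)$ is admissible. We have $U\supset U_\psi$ because $G_\pm$ are exceptional, and $U\subset U_\psi$ by Remark \ref{rem:U}. We conclude by Theorem \ref{thm:chain} and Proposition \ref{prop:glue}.
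\end{proof}

\section{Geometry of the realizations}\label{sec:props}

\subsection{Normal bundles of the sink and the source}

We first show that the hypothesis of Theorem \ref{thm:chain} is also necessary.

\begin{theorem}\label{thm:normal}
In Setup \ref{set:main}, let $N_\pm\in\Pic(Y_\pm)$, let $M_\pm$ be ample $\Q$-divisors on $Y_\pm$, and let $\delta\in\Q_{>0}$. The following are equivalent:
\begin{enumerate}
\item for some integer $k>0$ there are a smooth B-type equalized realization $X$ of $\psi$ and an ample $\Q$-line bundle $L$ on $X$, of bandwidth $\delta$, such that $\cN_{Y_\pm|X}\simeq kN_\pm$ and $L_{|Y_\pm}\sim_\Q kM_\pm$;
\item the same holds for every sufficiently divisible $k>0$;
\item there are effective $\Q$-divisors $\Delta_\pm$ on $\Gamma$, with the same support, such that
\[
\Delta_-\sim_\Q M_--\delta N_--M_+,\qquad \Delta_+\sim_\Q M_+-\delta N_+-M_-.
\]
\end{enumerate}
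\end{theorem}

\begin{proof}
Assume (1). Summing the equalities of Lemma \ref{lem:vgit}, we find
\[
M_0+\delta D_1-M_r=\sum_{i=1}^{r-1}(a_r-a_i)E_i,\qquad
M_r-\delta D_r-M_0=\sum_{i=1}^{r-1}(a_i-a_0)E_i.
\]
The left-hand sides are $\Q$-divisors on $\Gamma$. They are effective with the same support, because this is so on a higher model. Dividing them by $k$ gives (3).

Assume (3). Choose a divisor $D_-$ in the class $-N_-$. Replace $M_+$ by the $\Q$-linearly equivalent divisor $M_-+\delta D_--\Delta_-$, and define $D_+$ by $\delta D_+=M_+-M_--\Delta_+$. Principal divisors are defined on every model, so $M_+$ and $D_+\sim_\Q N_+$ are $\Q$-divisors on $Y_+$. For some $k_0>0$, the divisor $k_0D_+$ is integral and lies in the class $k_0N_+$. Then $(k_0D_\pm,k_0M_\pm,\delta)$ is admissible, and Theorem \ref{thm:chain} gives (2). Clearly (2) implies (1).
\end{proof}

\begin{remark}\label{rem:big}
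Condition (3) holds whenever the two classes $\xi_\pm$ appearing in it are big. Indeed, for small rational $\epsilon>0$ there are effective $\Q$-divisors $T_\pm\sim_\Q\xi_\pm-\epsilon\xi_\mp$, and we may take $\Delta_\pm=(T_\pm+\epsilon T_\mp)/(1-\epsilon^2)$. Taking $\delta\gg0$, we see that if $-N_-$ and $-N_+$ are any big line bundles, then all sufficiently divisible multiples of $(N_-,N_+)$ occur as normal bundles.
\end{remark}

\begin{example}\label{ex:multiple}
One cannot always take $k=1$ in Theorems \ref{thm:chain} and \ref{thm:normal}. Observe first that, when the quotients are surfaces, the divisors $K_{\widetilde V_i}-K_{V_i}$ and $K_{\widetilde V_i}-K_{V_{i+1}}$ of Lemma \ref{lem:vgit}(3) lie between $0$ and $E_i$. Here all canonical divisors are defined by the same rational form. Hence
\begin{equation}\label{eq:K}
-E_i\le K_{V_{i+1}}-K_{V_i}\le E_i.
\end{equation}

Now let $Y_+\to Y_-$ be the blowup of a point of a surface, followed by the blowup of a point of the exceptional curve. Let $F_1,F_2$ be the total transforms of the two exceptional curves. For $M_-$ ample and $\epsilon>0$ small, the data
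\[
D_-=0,\qquad D_+=-F_1,\qquad M_+=M_--\epsilon(2F_1+F_2),\qquad\delta=1
\]
are admissible. Suppose that a smooth B-type equalized realization has normal bundles $\cO$ and $\cO(-F_1)$. Then $\sum E_i=D_1-D_r$ is an effective divisor on $Y_+$ linearly equivalent to $F_1$, hence equal to $F_1$. Summing (\ref{eq:K}) gives $F_1+F_2=K_{Y_+}-K_{Y_-}\le F_1$, which is absurd.
\end{example}

\subsection{Prescribing the quotients}

Chains can be concatenated, which allows us to choose intermediate quotients as well.

\begin{corollary}\label{cor:many}
Let $Y^0,\dots,Y^l$, with $l\ge1$, be smooth models of the same field. Then $Y^0\dashrightarrow Y^l$ has a polarized smooth B-type equalized realization among whose geometric quotients $Y^0,\dots,Y^l$ appear in this order. In particular, this applies to the varieties of any projective weak factorization.
\end{corollary}

\begin{proof}
Choose ample $\Q$-divisors $M^0,D^0$ on $Y^0$. Given ample $M^{j-1},D^{j-1}$ on $Y^{j-1}$, choose $M^j$ ample on $Y^j$ such that $\frac12M^j-M^{j-1}$ is big. Then choose $\delta_j\in\Q_{>0}$ such that $M^{j-1}+\delta_jD^{j-1}-M^j$ is big, and put $D^j:=M^j/(2\delta_j)$. Both divisors of Definition \ref{def:adm} for the map $Y^{j-1}\dashrightarrow Y^j$ are now big. By Remark \ref{rem:big} and the proof of Theorem \ref{thm:normal}, they become effective with the same support after replacing $M^j,D^j$ by $\Q$-linearly equivalent divisors.

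Finally, multiply all the $M^j,D^j$ by a common integer that makes the $D^j$ integral. Theorem \ref{thm:chain}, with the same $k$ for all $j$, gives $l$ chains with matching ends. We translate their weights, concatenate them with empty centers at the junctions, and apply Proposition \ref{prop:glue}.
\end{proof}

\subsection{Unbounded criticality}

The chains of Theorem \ref{thm:chain} are much longer than the factorizations they come from. We finish by showing that this cannot be avoided.

Let $\pi:W\to\P^2$ be the blowup of the nine base points of a general pencil of cubics. The elliptic fibration $W\to\P^1$ has integral fibers, whose class we denote by $F$. Let $e_0,e_1$ be two exceptional curves of $\pi$. They are sections, and the fiberwise translation taking $e_0$ to $e_1$ is an automorphism $\tau$ of $W$. For an integer $b\ge2$ consider the Halphen twist
\[
\psi_b:=\pi\circ\tau^{-b}\circ\pi^{-1}:\P^2\dashrightarrow\P^2.
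\]
It is resolved by the two smooth blowups $\pi$ and $\pi\circ\tau^{-b}$.

\begin{theorem}\label{thm:crit}
Every smooth equalized geometric realization of $\psi_b$ has criticality at least $\log_2(b+2)$.
\end{theorem}

\begin{proof}
Let $(X,L)$ be such a realization, of criticality $r$. Blow up the sink and the source, and subtract from $L$ a small multiple of the exceptional divisors. The action stays equalized, and the criticality and the birational map do not change. So we may assume that it is of B-type, and use the notation of Lemma \ref{lem:vgit}.

\step{Step 1: A divisibility property.}

Put $e_-:=e_0$ and $e_+:=\tau^b(e_0)$. These are $(-1)$-curves, contracted by $W\to Y_-$ and $W\to Y_+$ respectively. The divisor $e_+-e_0-b(e_1-e_0)$ is principal on the generic fiber, so it is linearly equivalent to $cF$ for some $c\in\Z$. From $e_+^2=-1$ we get $c=b(b-1)$, that is,
\begin{equation}\label{eq:div}
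e_+-e_-\sim b\,\big(e_1-e_0+(b-1)F\big).
\end{equation}
In particular $\pi(e_+)$ is a curve, of degree $3b(b-1)$.

For a $\Q$-divisor $D$ on any model, define $D\cdot e_\pm$ by pulling $D$ back to a model dominating $W$ and pushing it forward to $W$. We have
\[
\sum_{i=1}^r(a_i-a_{i-1})D_i\cdot(e_--e_+)=(M_r-M_0)\cdot(e_--e_+)=M_r\cdot e_-+M_0\cdot e_+>0.
\]
Each $D_i\cdot(e_--e_+)$ is an integral multiple of $b$ by (\ref{eq:div}). Hence there is an index $i$ with
\begin{equation}\label{eq:lower}
D_i\cdot(e_--e_+)\ge b.
\end{equation}

\step{Step 2: Bounding the jumps.}

Let $A_V(e)$ denote the log discrepancy of a curve $e\subset W$ with respect to a smooth model $V$. Since $\widetilde V_j$ and $E_j$ are smooth, the pair $(\widetilde V_j,E_j)$ is log canonical. Therefore
\[
\ord_eE_j\le A_{\widetilde V_j}(e)\le\min\{A_{V_j}(e),A_{V_{j+1}}(e)\}.
\]
By (\ref{eq:K}), $A_{V_j}(e)$ and $A_{V_{j+1}}(e)$ differ by at most $\ord_eE_j$, so each is at most twice the other. As $A_{V_1}(e_-)=A_{V_r}(e_+)=2$, we obtain
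\[
\ord_{e_-}E_j\le2^j,\qquad \ord_{e_+}E_j\le2^{r-j}.
\]
The divisors $E_j$ are effective and $e_\pm^2=-1$, so $E_j\cdot e_\pm\ge-\ord_{e_\pm}E_j$. Using $D_1\cdot e_-=D_r\cdot e_+=0$, we get
\[
D_i\cdot e_-=-\sum_{j<i}E_j\cdot e_-\le2^i-2,\qquad
-D_i\cdot e_+=-\sum_{j\ge i}E_j\cdot e_+\le2^{r+1-i}-2.
\]
Together with (\ref{eq:lower}), this gives $b\le2^i+2^{r+1-i}-4\le2^r-2$.
\end{proof}

\end{document}
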